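\documentclass[10pt,a4paper]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,esint}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\step}[1]{\medskip\noindent{\bf #1}}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\II}{II}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\begin{center}
\begin{Large}
A Lavrentiev gap in the Blake-Zisserman-Kirchhoff theory\\ of brittle plates
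\end{Large}
\\[0.5cm]
Claude. Autonomous unpublished manuscript
\\[0.5cm]
\end{center}

\begin{abstract}
The Blake-Zisserman-Kirchhoff functional describes thin plates that bend, fold and break. We show that, on its natural space of $SBV$ isometric immersions, configurations with closed crack sets are not dense in energy. If a plate of toughness $K$ is confined to a small ball, its minimal energy is of order $\log K$, whereas the infimum over configurations with closed crack set is of order $\sqrt K$. For large $K$, therefore, no minimizer has an essentially closed crack set. A density question of Santilli and Schmidt is answered in the negative. The gap is caused by a dust of tiny cracks accumulating along unbroken curves, on which the rulings of the surface terminate.
\end{abstract}

\tableofcontents

\section{Introduction}

We study thin plates that can bend, fold and break. When the toughness of the material is of the order of the squared thickness, bending and fracture enter the energy at the same scale. In this regime Santilli and Schmidt \cite{SS} obtained from three-dimensional elasticity with voids the Blake-Zisserman-Kirchhoff functional
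\[
\cE_K(r,D)=\frac1{24}\int_{\omega\setminus D}Q_2(\II)\dd x
+K\bigg(2\int_{J\cap D^0}\psi_0(\nu)\dd\cH^1+\int_{\omega\cap\partial^*D}\psi_0(\nu)\dd\cH^1\bigg).
\]
Here $\omega\subset\R^2$ is the midplane, $D$ is the void set, and $r:\omega\to\R^3$ is an isometric immersion such that $r$ and $\nabla r$ are $SBV$ functions. The set $J=J_r\cup J_{\nabla r}$ collects cracks and folds, and we have made the toughness $K$ explicit. The result extends the derivation of Kirchhoff's theory in \cite{FJM} and the theory of brittle beams in \cite{Sc}. It assumes a restriction on the voids, which Friedrich, Kreutz and Zemas \cite{FKZ} later replaced by a small curvature penalization.

This functional is a weak formulation, in which $J$ is merely rectifiable. In the classical picture of a broken plate the cracks form a closed set, outside of which the surface is developable. For the basic free discontinuity problems these two points of view agree. Minimizers have essentially closed jump sets for the Mumford-Shah functional \cite{DCL}, the planar Blake-Zisserman functional \cite{CLT} and the linearized Griffith functional \cite{CCI}. Moreover, functions with polyhedral jump sets are dense in energy in $SBV$ \cite{CT}. For unbroken plates on sufficiently regular domains, smooth isometric immersions are dense in the $W^{2,2}$ ones \cite{Pa,Ho2}.

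Accordingly, \cite[Remark~3.4]{SS} asks whether configurations whose surface energy equals an outer Minkowski content are dense. It is pointed out in \cite{FKZ} that the known approximation methods do not respect the isometry constraint. There the question is bypassed with approximations that are only nearly isometric.

We show that both regularity and density fail, and we determine the size of the failure. Suppose the plate is confined to a small ball and its cracks have total length at most $\ell\ll1$. We prove that the least possible bending energy is of order
\[
\log\frac1\ell\quad\text{for general crack sets},\qquad\qquad \frac1\ell\quad\text{for closed crack sets}.
\]
The same holds with the ball replaced by a small uniform neighborhood of any strict contraction. It follows that the two formulations have minimal energies of order $\log K$ and $\sqrt K$. Since \cite{SS,FKZ} provide recovery sequences for every $SBV$ configuration, three-dimensional plates do reach the smaller value. Thus the classical formulation does not give the limiting energy of thin brittle plates. Precise statements are in Theorem~\ref{thm:main} and Corollary~\ref{cor:main}.

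We end with some comments on the proofs. If the crack set is closed, rulings can only end on cracks or on $\partial\omega$. In a confined plate they are short, and this forces the bending onto a set of area $O(\ell)$. For general crack sets the argument breaks down. There we show instead that each dyadic scale in a range of about $\log(1/\ell)$ scales carries a definite amount of bending. Related uses of the Gauss curvature of a regularized surface occur in \cite{CDS,Ol}.

The main work is the logarithmic upper bound. We construct an exact isometry with countably many conical points and cut out the tips. A linear change of variables first converts the isometry constraint exactly into the von K\'arm\'an constraint, which is affinely invariant. This is the mid-surface device of the theory of bendings \cite{Po}, in the form of Minty's Cayley transform \cite{Mi}. We then use Nash corrugations \cite{Na,LP} and a folding construction in the spirit of \cite{BZ,CM} to obtain a polyhedral surface. Every crease is slackened and replaced by two cones, and the surplus material is carried away by thin pleats. Because of the slack, the lower bounds for a ridge with prescribed boundary values \cite{Ve,CM} pose no obstruction.

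The resulting map is isometric except in small ellipses. In these we repeat the construction, refining towards the boundary as in branched folding patterns \cite{BCDM}. The key points are that the ellipses belong to a universal compact family of problems, and that their total bending cost can be made arbitrarily small.

\section{Notation and preliminaries}

For $SBV$ functions and sets of finite perimeter we follow \cite{AFP}. We write $\nabla$ for the approximate gradient, $D^0$ for the set of points where $D$ has density $0$, and $|D|$ for Lebesgue measure. For a matrix, $|T|$ is the operator norm. We set $(x,y)^\perp=(-y,x)$, $B_R=B_R(0)\subset\R^2$ and $B=B_1$. We fix a standard radial mollifier $\varphi$ with $\{\varphi>0\}=B$, and write $\varphi_\sigma$ for its rescalings.

We will use the following form of developability.

\begin{theorem}[\cite{Pa,MP,Ho1}]\label{thm:dev}
Let $U\subset\R^2$ be a bounded Lipschitz domain and let $r\in W^{2,2}(U,\R^3)$ satisfy $\nabla r^T\nabla r=\Id$. Then $r\in C^1(U)$. Let $U_0$ be the open set on which $\nabla r$ is locally constant. Every $x\in U\setminus U_0$ lies on an open segment $[x]\subset U$, with endpoints on $\partial U$, on which $\nabla r$ is constant. Any two of these segments are equal or disjoint.
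\end{theorem}

\paragraph{The von K\'arm\'an constraint.} For a map $w=(u,v)$ from a subset of $\R^2$ to $\R^2\times\R$ we define
\[
S[w]=-\nabla u-\nabla u^T-\nabla v\otimes\nabla v,\qquad
\Delta(z,z')=-2\big(u(z)-u(z')\big)\cdot(z-z')-\big(v(z)-v(z')\big)^2 .
\]
We call $S=S[w]$ the \emph{slack}. We say that $w$ is \emph{exact} if $S=0$ a.e., and call an exact affine map a \emph{plane}. An affine map is a plane if and only if $\Delta$ vanishes on the three sides of a nondegenerate triangle.

By Jensen's inequality, $S\ge c\Id$ along $[z,z']$ implies $\Delta(z,z')\ge c|z-z'|^2$, and $S[w*\varphi_\sigma]\ge S[w]*\varphi_\sigma$. Differentiation gives
\begin{equation}\label{eq:D2u}
\partial_{ij}u_k=-\partial_kv\,\partial_{ij}v-\tfrac12(\partial_iS_{jk}+\partial_jS_{ik}-\partial_kS_{ij}).
\end{equation}
For an exact map on a connected open set, $v$ determines $u$ up to an infinitesimal rigid motion.

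The quantities $S$ and $\Delta$ are invariant under the \emph{gauge transformations}
\[
(u,v)\mapsto\big(u-vp-\tfrac12(p\cdot z)p+\varpi z^\perp+u_0,\ v+p\cdot z+v_0\big),\qquad p,u_0\in\R^2,\ \varpi,v_0\in\R .
\]
Every plane can be gauged to zero. Given $T\in GL(2)$ and $\tau\ne0$, we call $w$ a \emph{$(T,\tau)$-copy} of $\hat w$ if, up to a gauge transformation,
\[
w(z_0+T\hat z)=\big(\tau^2T^{-T}\hat u(\hat z),\ \tau\hat v(\hat z)\big).
\]
We also refer to $\hat w$ as $w$ written in a \emph{chart}. One has $\Delta=\tau^2\hat\Delta$ and $T^TST=\tau^2\hat S$. The \emph{weight} of the copy is
\[
W=\tau^2|T^{-1}|^4|\det T|\ \ge\ \tau^2|T^{-1}|^2 .
\]
A copy of a copy is a copy, and weights are submultiplicative. Suppose that $W\le1$, and that $w,w'$ arise from $\hat w,\hat w'$ by the same transformation. With $C$ depending only on a bound for the gauge slope $p$, we then have
\begin{equation}\label{eq:copy}
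\|\nabla(w-w')\|_{L^\infty}\le CW^{1/2}\|\nabla(\hat w-\hat w')\|_{L^\infty},\qquad
|\nabla^2w|^2|\det T|\le CW|\nabla^2\hat w|^2 .
\end{equation}
In the estimate for $\nabla(v-v')$ the constant does not depend on $p$.

\paragraph{The Cayley transform.} Put $X=z-\frac12u$ and $Y=(z+\frac12u,v)$. Then
\begin{equation}\label{eq:cayley}
|X(z)-X(z')|^2-|Y(z)-Y(z')|^2=\Delta(z,z'),\qquad \nabla X^T\nabla X-\nabla Y^T\nabla Y=S .
\end{equation}
If $w$ is Lipschitz on $\R^2$ and $S\ge0$, then $(X(z)-X(z'))\cdot(z-z')\ge|z-z'|^2$. So $X$ is a bi-Lipschitz bijection of $\R^2$. We call $r=Y\circ X^{-1}$ the \emph{Cayley transform} of $w$. It is an isometric immersion if $w$ is exact. If also $w\in W^{2,1}_{\rm loc}$, then $r\in W^{2,1}_{\rm loc}$ and $|\nabla^2r|\circ X\le C|\nabla^2w|$, where $C$ depends on $\|\nabla w\|_{L^\infty}$.

Conversely, let $r=(r',r_3):\R^2\to\R^2\times\R$ have Lipschitz constant $\lambda<1$. Then $z=\frac12(x+r'(x))$ is a bi-Lipschitz change of variables of $\R^2$. As a function of $z$, the map $w=(r'(x)-x,r_3(x))$ has Cayley transform $r$ and satisfies $S\ge(1-\lambda^2)\Id$.

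\section{Models and main results}

Let $\omega\subset\R^2$ be a bounded connected Lipschitz domain. As in \cite{SS}, $SBV^{2,2}_{\rm iso}(\omega)$ consists of all $r\in SBV^2(\omega,\R^3)\cap L^\infty$ with $\nabla r\in SBV^2(\omega,\R^{3\times2})$ and $\nabla r^T\nabla r=\Id$ a.e. We set $J=J_r\cup J_{\nabla r}$ and $\II=-\nabla^2r\cdot(\partial_1r\wedge\partial_2r)$.

A \emph{configuration} is a pair $(r,D)$ with $r\in SBV^{2,2}_{\rm iso}(\omega)$ and $D\subset\omega$ of finite perimeter. We fix a positive definite quadratic form $Q_2$ on symmetric matrices and a norm $\psi_0$, and write $\cE_K=\cB+K\cS$ with
\[
\cB(r,D)=\frac1{24}\int_{\omega\setminus D}Q_2(\II)\dd x,\qquad
\cS(r,D)=2\int_{J\cap D^0}\psi_0(\nu)\dd\cH^1+\int_{\omega\cap\partial^*D}\psi_0(\nu)\dd\cH^1 .
\]
The second derivatives of $r$ are symmetric \cite[Remark~4.2]{SS} and hence normal to the surface. Thus $\cB$ is comparable to $\int_{\omega\setminus D}|\nabla^2r|^2$.

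We call a configuration \emph{regular} if it satisfies at least one of the following conditions.
\begin{itemize}
\item[(R1)] The set $\Gamma=(J\cap D^0)\cup(\omega\cap\partial^*D)$ is essentially closed, that is, $\cH^1(\omega\cap\overline\Gamma\setminus\Gamma)=0$.
\item[(R2)] $\cS(r,D)=\liminf_{t\to0}t^{-1}\big|\{x\in\omega\setminus D:\dist_{\psi_0^\circ}(x,J\cup D)\le t\}\big|$, where $\psi_0^\circ$ is the dual norm.
\end{itemize}
Condition (R1) is the usual strong formulation. Condition (R2) is the Minkowski content condition of \cite{SS}.

We choose coordinates so that $B_R\subset\omega$. We fix a map $r_0:\R^2\to\R^3$ with Lipschitz constant $\lambda<1$ and a number $0<\delta\le(1-\lambda)R/20$, and consider
\[
\cA=\big\{(r,D):\|r-r_0\|_{L^\infty(\omega)}\le\delta,\ |D|\le\tfrac12|\omega|\big\},\qquad
\cA_{\rm reg}=\{(r,D)\in\cA\text{ regular}\}.
\]
The choice $r_0=0$ confines the plate to a ball of radius $\delta$. The volume bound excludes the trivial choice $D=\omega$.

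\begin{theorem}\label{thm:main}
There are constants $c,C,\ell_0>0$ such that for all $0<\ell\le\ell_0$ the following holds.
\begin{itemize}
\item[(i)] $\displaystyle c\log\frac1\ell\le\inf\{\cB(r,D):(r,D)\in\cA,\ \cS(r,D)\le\ell\}\le C\log\frac1\ell$.
\item[(ii)] $\displaystyle \frac c\ell\le\inf\{\cB(r,D):(r,D)\in\cA_{\rm reg},\ \cS(r,D)\le\ell\}\le\frac C\ell$.
\end{itemize}
The upper bounds hold with $D=\emptyset$. In {\rm(ii)} one may in addition impose both {\rm(R1)} and {\rm(R2)}.
\end{theorem}

\begin{corollary}\label{cor:main}
\begin{itemize}
\item[(i)] {\rm(Lavrentiev gap.)} For all $K\ge2$,
\[
c\log K\le\inf_{\cA}\cE_K\le C\log K,\qquad c\sqrt K\le\inf_{\cA_{\rm reg}}\cE_K\le C\sqrt K .
\]
\item[(ii)] {\rm(Failure of regularity.)} The functional $\cE_K$ attains its minimum on $\{(r,\emptyset)\in\cA\}$. For large $K$ every minimizer satisfies
\[
\cH^1(J)\le C\,\frac{\log K}{K}\qquad\text{and}\qquad\cH^1(\omega\cap\overline J)\ge\frac c{\log K}.
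\]
\item[(iii)] {\rm(Failure of density.)} For every $K>0$ there is $(r,\emptyset)\in\cA$ such that
\[
\liminf_{k\to\infty}\cE_K(r_k,D_k)>\cE_K(r,\emptyset)
\]
for all regular configurations $(r_k,D_k)$ with $r_k\to r$ in $L^1$ and $|D_k|\to0$.
\end{itemize}
\end{corollary}

\begin{remark}
\begin{enumerate}
\item Part (iii) answers the density question in \cite[Remark~3.4]{SS} for every domain and all material parameters. The approximating configurations are not required to lie in $\cA$.
\item The constraint may be replaced by a fidelity term, as in the original Blake-Zisserman problem. Proposition~\ref{prop:strong} shows that $\cE_K(r,\emptyset)+\sqrt K\int_\omega|r-r_0|^2\ge c\sqrt K$ for regular configurations and $K\ge1$. Theorem~\ref{thm:main}(i), applied with arbitrarily small $\delta$, shows that the unrestricted infimum is $o(\sqrt K)$.
\item As in \cite{SS}, self-intersections are not excluded. We do not identify the relaxation of $\cE_K$ restricted to regular configurations.
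\end{enumerate}
\end{remark}

\section{The lower bounds}

If $\cS(r,D)\le\ell$ and $|D|\le\frac12|\omega|$, then $|D|\le C\ell^2$ by the relative isoperimetric inequality. We use this in both proofs of this section.

\begin{proposition}\label{prop:strong}
There are $c,\ell_0>0$ with the following property. Let $(r,D)$ be regular with $|D|\le\frac12|\omega|$, $\cS(r,D)\le\ell\le\ell_0$ and $|\{|r-r_0|>\delta\}|\le\ell_0$. Then $\cB(r,D)\ge c/\ell$. If $D=\emptyset$, regularity and the bound on $\cS$ may be replaced by $\cH^1(\omega\cap\overline J)\le\ell$.
\end{proposition}

\begin{proof}
{\bf Covering by discs.} Let $\Gamma'$ be the intersection of $\overline{B_{4R/5}}$ with $\overline\Gamma$ in case (R1), with $\overline{J\cup D}$ in case (R2), and with $\overline J$ in the last case. We claim that $\Gamma'$ is covered by finitely many open discs $B_i$ with radii $\rho_i$ such that $\sum\rho_i\le C\ell$. Only (R2) requires an argument.

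By the coarea formula there is $t>0$ such that the open set $G=\omega\cap\{\dist_{\psi_0^\circ}(\cdot,J\cup D)<t\}$ has perimeter at most $C\ell$ in $\omega$ and measure at most $\frac34|\omega|$. Hence $|G|\le C\ell^2$. Each point of $\Gamma'$ is therefore the center of a disc of radius $\rho<R/5$ of which $G$ occupies exactly one half. The perimeter of $G$ in this disc is at least $c\rho$. Vitali's covering lemma proves the claim.

Two intersecting closed discs lie in a disc whose radius is at most the sum of their radii. So we may assume that the $\overline{B_i}$ are disjoint. Choose $R'\in(\frac35R,\frac45R)$ such that $\partial B_{R'}$ misses them, and put $U=B_{R'}\setminus\bigcup\overline{B_i}$. This set is connected and $\chi_D$ is constant on it. Since $|D|$ is small, $|D\cap U|=0$. Hence $r\in W^{2,2}(U)$.

The intrinsic distance of $U$ is at most $\frac\pi2$ times the Euclidean one, so $r$ is $\frac\pi2$-Lipschitz on $U$. For small $\ell_0$, every point of $U$ is within $\delta/4$ of a point of $U$ at which $|r-r_0|\le\delta$. Thus $|r-r_0|\le2\delta$ on $U$, and
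\begin{equation}\label{eq:contract}
|r(x)-r(x')|\le\lambda|x-x'|+(1-\lambda)R/5\qquad\text{for }x,x'\in U .
\end{equation}

\step{The curved part is small.} We apply Theorem~\ref{thm:dev} and set $Q=[-R/4,R/4]^2$. We claim that
\begin{equation}\label{eq:area}
|Q\cap U\setminus U_0|\le C\ell .
\end{equation}
By \eqref{eq:contract} every segment $[x]$ has length at most $R/5$. For $x\in Q$, both of its endpoints therefore lie on the circles $\partial B_i$. Let $\phi(x)\in[0,\pi)$ be its angle with the horizontal. As the segments do not cross, their direction depends continuously on $x$.

Let $\Lambda$ be a horizontal line missing all $\overline{B_i}$, and let $E=\Lambda\cap Q\setminus U_0$. For $x\in E$, the segment $[x]$ has one endpoint on a circle above $\Lambda$ and one on a circle below. Let $E_i$ be the set of $x\in E$ for which an endpoint lies on $\partial B_i$. Let $\pi_i(x)$ be the arc length coordinate of this endpoint, measured from the point of $\partial B_i$ farthest from $\Lambda$. Since the segments are disjoint and avoid $\overline{B_i}$, the function $\pi_i$ is monotone on $E_i$. We extend it monotonically to $\Lambda$, so that $\int_\Lambda|\pi_i'|\le2\pi\rho_i$.

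Let $x,x'\in E_i\cap E_j$ with $i\ne j$. The point $x'$ is a convex combination of the endpoints of $[x']$, and the same combination of the endpoints of $[x]$ lies on $[x]$. Hence
\[
|x-x'|\sin\phi(x)\le|\pi_i(x)-\pi_i(x')|+|\pi_j(x)-\pi_j(x')| .
\]
It follows that $\sin\phi\le\sum_i|\pi_i'|$ a.e.\ on $E$, and so $\int_E\sin\phi\le C\ell$. The horizontal lines that meet a disc cover a part of $Q$ of area at most $C\ell$. By Fubini's theorem, $\int_{Q\cap U\setminus U_0}\sin\phi\le C\ell$. Vertical lines give the same bound for $|\cos\phi|$, which proves \eqref{eq:area}.

\step{Conclusion.} At least half of the horizontal segments across $Q$ lie in $U$. Each has length $R/2$. By \eqref{eq:contract}, the mean of the unit vector $\partial_1r$ over such a segment has modulus at most $1-\frac35(1-\lambda)$. So the variation of $\partial_1r$ along it is at least $\frac35(1-\lambda)$. Integrating over these segments and using \eqref{eq:area}, we get
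\[
c\le\int_{Q\cap U\setminus U_0}|\nabla^2r|\dd x\le C\big(\ell\,\cB(r,D)\big)^{1/2}.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:weak}
If $(r,D)\in\cA$, $\cS(r,D)\le\ell$ and $\ell$ is small, then $\cB(r,D)\ge c\log(1/\ell)$.
\end{proposition}

\begin{proof}
We may assume that $r_0(0)=0$ and $\cB=\cB(r,D)\le\log(1/\ell)$.

\step{Smoothing the cracks.} The jump parts of the derivatives of $\chi_{\omega\setminus D}r$ and $\chi_{\omega\setminus D}\nabla r$ have mass at most $C\ell$. Let $y=(\chi_{\omega\setminus D}r)*\varphi_{\ell^{1/3}}$ and $F=\nabla y$. On $B_{3R/4}$, Young's inequality gives $|F|\le C$ and $\|\nabla F\|_{L^2}^2\le C(\cB+1)$. Moreover, $\|F-\chi_{\omega\setminus D}\nabla r\|_{L^1}\le C\ell^{1/3}(1+\sqrt{\cB})$. Hence
\[
\|F^TF-\Id\|_{L^1(B_{3R/4})}\le\eps:=\ell^{1/4}.
\]
We extend $F$ to $\R^2$, constant outside a bounded set, with $\|\nabla F\|^2_{L^2(\R^2)}\le C(\cB+1)$.

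For $\sigma\in[\eps^{1/10},\eps^{1/20}]$ and $x\in B_{R/2}$ we put $y_\sigma=y*\varphi_\sigma$, $F_\sigma=\nabla y_\sigma$, $e=\eps\sigma^{-2}$ and
\[
\alpha_1^2=\fint_{B_\sigma}|F(x+\xi)-F_\sigma(x)|^2\dd\xi,\qquad
\alpha_2^2=\fint_{B_\sigma}|F(x+\xi)-F_\sigma(x)-\nabla F_\sigma(x)\xi|^2\dd\xi .
\]
By the Sobolev-Poincar\'e inequality, $\alpha_1\le C\min\{1,\sigma\mathcal M(x)\}$, where $\mathcal M$ is the maximal function of $|\nabla F|$. By Plancherel's theorem, $\int\alpha_2^2\dd x\le C\int|\hat F(k)|^2\min\{|\sigma k|^4,1\}\dd k$. Integration in $\sigma$ gives
\begin{equation}\label{eq:square}
\int_{\eps^{1/10}}^{\eps^{1/20}}\int_{B_{R/2}}\frac{\alpha_1^3+\alpha_2^2}{\sigma^2}\dd x\,\frac{\mathrm d\sigma}\sigma
\le C\|\mathcal M\|_{L^2}^2+C\|\nabla F\|_{L^2}^2\le C(\cB+1).
\end{equation}

\step{Curvature at one scale.} Let $g=F_\sigma^TF_\sigma$. The commutator $g-(F^TF)*\varphi_\sigma$ does not change when a constant is subtracted from $F$. Therefore
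\[
|g-\Id|+\sigma|\nabla g|\le C(\alpha_1^2+e),\qquad\sigma|\nabla^2y_\sigma|\le C\alpha_1 .
\]
Next consider
\[
\mathcal G(y)=\partial_{11}y\cdot\partial_{22}y-|\partial_{12}y|^2=-\tfrac12\curl\curl(\nabla y^T\nabla y).
\]
By the first expression, $\mathcal G(y_\sigma)-\mathcal G(y)*\varphi_\sigma$ does not change when a quadratic polynomial is subtracted from $y$. We subtract the second order Taylor polynomial of $y_\sigma$ at $x$ and use the second expression. This gives $|\mathcal G(y_\sigma)|\le C\sigma^{-2}(\alpha_2^2+e)$.

At the point $x$, choose an orthonormal basis $q_1,q_2,q_3$ of $\R^3$ with $|F_\sigma-(q_1,q_2)|\le C|g-\Id|$. Since $\partial_ky_\sigma\cdot\partial_{ij}y_\sigma$ is a linear combination of derivatives of $g$, we have $|q_k\cdot\nabla^2y_\sigma|\le C(\alpha_1^2+e)/\sigma$ for $k=1,2$. Put $H=q_3\cdot\nabla^2y_\sigma$ and $f=\frac12|x|^2-\frac12|y_\sigma|^2$. Then
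\[
\det H=\mathcal G(y_\sigma)+O\Big(\frac{(\alpha_1^2+e)^2}{\sigma^2}\Big),\qquad
\nabla^2f=\Id-g-y_\sigma\cdot\nabla^2y_\sigma=-(y_\sigma\cdot q_3)H+O\Big(\frac{\alpha_1^2+e}\sigma\Big).
\]
As $\alpha_1$ and $e$ are bounded, it follows that
\begin{equation}\label{eq:det}
|\det\nabla^2f|\le C\sigma^{-2}(\alpha_1^3+\alpha_2^2)+C\eps^{3/5}.
\end{equation}

\step{Conclusion.} Since $|r(x)|\le\lambda|x|+\delta$, we have $f\ge c$ on $\partial B_{R/2}$, while $f(0)\le0$. So $f-q\cdot x$ has an interior minimum whenever $|q|<2c/R$. By the area formula, $\int_{B_{R/2}}|\det\nabla^2f|\ge c'$ for every $\sigma$ in our range. We integrate with respect to $\mathrm d\sigma/\sigma$ and use \eqref{eq:square} and \eqref{eq:det}. This yields $c\log(1/\eps)\le C(\cB+1)$.
\end{proof}

\section{Bands and crossings}\label{sec:cross}

In this section and the next, $U$ is either $B$, with $d(z)=1-|z|^2$, or $\R^2$, with $d\equiv1$. Let $M=(M_k)_{k\ge0}$ be a sequence of numbers $M_k\ge1$. We call $w\in C^\infty(U,\R^3)$ an \emph{$M$-subsolution} if
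\begin{equation}\label{eq:sub}
S\ge\frac{d^2}{M_0}\Id,\qquad|\nabla w|\le M_0,\qquad|\nabla^{k+2}w|\le M_kd^{-k},\qquad|\nabla^kS|\le M_kd^{2-k}\quad(k\ge0).
\end{equation}

\paragraph{Bands.} We write $z=(x,y)$. Let $\beta=\beta(x)$ be affine and positive in the region considered. Let $g\in C^{1,1}(\R)$ be piecewise smooth and vanish near $-\infty$, and put $G(s)=\int_{-\infty}^sg'^2$. With $s=y/\beta(x)$, define
\begin{equation}\label{eq:band}
u=\frac\beta2\Big(\beta'\big(sG(s)-g(s)^2\big),\ -G(s)\Big),\qquad v=\beta g(s).
\end{equation}
Direct differentiation shows that this map is exact and locally $C^{1,1}$, with
\[
\nabla^2v=\beta^{-1}g''(s)\,(-s\beta',1)\otimes(-s\beta',1).
\]
We call it, and each of its copies, a \emph{band} with width $\beta$ and profile $g$. It is a cone with apex at $\beta=y=0$, or a cylinder if $\beta$ is constant. It is a plane wherever $g$ is affine.

If $g(s)=\alpha s$ for large $s$, then $G(s)=\alpha^2s+\vartheta$ there, and we call $\vartheta$ the \emph{excess} of $g$. In this case the band joins the zero plane to the plane
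\begin{equation}\label{eq:end}
u=\tfrac12\big(\vartheta\beta'y,\ -\alpha^2y-\vartheta\beta\big),\qquad v=\alpha y .
\end{equation}

We fix the even bump $b$ on $[0,1]$ which equals $s^2$ on $[0,\frac14]$, $\frac18-(s-\frac12)^2$ on $[\frac14,\frac34]$ and $(1-s)^2$ on $[\frac34,1]$, extended by zero. A \emph{pleat} is a band whose profile is a multiple of $b$.

\paragraph{Crossings.} Let $f=\gamma b$ and $F(x)=\int_{-\infty}^xf'^2$. A \emph{model crossing} is the map
\[
u=\big(-\tfrac12F(x),\ -\tfrac12G(y)-f(x)g'(y)\big),\qquad v=f(x)+g(y)\qquad\text{on }\R^2\setminus(0,1)^2
\]
in one of the following two cases:
\[
\text{(I)}\quad g''=\chi_{[0,1]},\ \ 0<|\gamma|\le\gamma_0;\qquad\qquad\text{(II)}\quad g=b,\ \ \gamma>0 .
\]
It is exact, because $S=2fg''e_2\otimes e_2$. It consists of four planes, in the corner quadrants, and four bands. Let $\Sigma$ be the circle through the corners of the unit square.

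\begin{lemma}\label{lem:slack}
There is $\gamma_0>0$ such that every model crossing satisfies $\Delta(z,z')>0$ for all distinct $z,z'\in\Sigma$.
\end{lemma}

\begin{proof}
The function $v$ determines $u$ up to a gauge. So $\Delta$ is invariant under $x\mapsto1-x$ and $y\mapsto1-y$, and in case (II) the roles of $f$ and $g$ can be exchanged. Put
\[
\Delta_g(y,y')=(y-y')\big(G(y)-G(y')\big)-\big(g(y)-g(y')\big)^2=\frac12\int_y^{y'}\!\!\int_y^{y'}\big(g'(s)-g'(s')\big)^2\dd s\dd s' ,
\]
and define $\Delta_f$ in the same way. Both are positive for distinct arguments in $[0,1]$. Moreover $\Delta_f(0,x)\ge c\gamma^2x^4$ on $[0,1]$.

The corners divide $\Sigma$ into four arcs. If both points lie on the left or right arcs, then
\[
\Delta=(F(x)-F(x'))(x-x')+\Delta_g(y,y')>0 .
\]
If both lie on the bottom arc, then $\Delta=\Delta_f(x,x')>0$. Suppose next that one lies on the top arc and one on the bottom arc. Case (II) follows by symmetry. In case (I) we have $\Delta\ge\frac1{12}$ for $\gamma=0$, and hence $\Delta>0$ for small $|\gamma|$.

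By symmetry it remains to consider $z=(x,-\eta)$ on the bottom arc and $z'=(-\xi,y)$ on the left arc, where $\xi,\eta\ge0$. Here
\[
\Delta=\Delta_f(0,x)+\Delta_g(0,y)+\xi F(x)+\big(\eta G(y)+2f(x)g(y)\big),
\]
which is positive if $\gamma>0$. If $\gamma<0$, the last bracket equals $y^2(\eta y/3-|\gamma|b(x))$. The equation $\eta(1+\eta)=x(1-x)$ of $\Sigma$ gives $b(x)\le Cx\eta\le Cx^2$. So the bracket can be negative only if $y\le C|\gamma|x$, and it is then at least $-C|\gamma|^3x^4$. For small $|\gamma|$ this is dominated by $\Delta_f(0,x)$.
\end{proof}

A \emph{crossing} is an exact $C^{1,1}$ map on $[-1,2]^2$ minus a convex quadrilateral, assembled from four planes and four bands in the same way as a model crossing. We call it \emph{$\eta$-close} to a model if its planes, and the charts and widths describing its bands, are $\eta$-close to those of the model, and its profiles are $\eta$-close to those of the model in $W^{2,\infty}(0,1)$.

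\begin{lemma}\label{lem:fill}
For every compact family of model crossings there are $\eta_0>0$ and $M_*$ with the following property. Let $w$ be a crossing that is $\eta_0$-close to a member of the family. Then there are an ellipse close to $\Sigma$ and a map inside it which agrees with $w$ to first order on the ellipse. This map is a $(T,1)$-copy of an $M_*$-subsolution on $B$, with $|T|,|T^{-1}|\le2$.
\end{lemma}

\begin{proof}
All constants below are uniform over the family and its small perturbations.

\step{The ellipse.} There is a unique conic $x^2+y^2+c_1xy+c_2x+c_3y+c_4=0$ through the corners of the quadrilateral, and it is close to $\Sigma$. Since $\Sigma$ meets the rulings of the model at angles at least $\pi/4$, the four arcs of this ellipse lie in the four bands.

We pass to a chart in which the ellipse is $\partial B$. Put $\bn(s)=(\cos s,\sin s)$, $\bt=\bn'$ and $p(s)=\nabla v(\bn(s))$. Then $|p'|\le C$. The circle splits into arcs of length at least $c$, on each of which $\bt\cdot p'$ has a fixed sign and modulus at least $c$.

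\step{A collar.} Let $\Pi_s$ be the plane that agrees with $w$ to first order at $\bn(s)$. For $z=|z|\bn(s)$ near $\partial B$, put $\bar w(z)=\Pi_s(z)$. By \eqref{eq:D2u} we have $\partial_s\Pi_s(z)=\kappa\,(-p,1)$, where $\kappa=(|z|-1)\,p'\cdot\bn$. Therefore
\begin{equation}\label{eq:bar}
\nabla\bar v=p+\kappa\nabla s,\qquad S[\bar w]=-\kappa^2\,\nabla s\otimes\nabla s .
\end{equation}
Let $L$ be large. For $z=(1-\varrho)\bn(s)$ with $\varrho>0$ small, define
\[
w^\sharp(z)=\int\bar w\big(z+\varrho(L\xi_1\bt(s)+\xi_2\bn(s))\big)\varphi(\xi)\dd\xi .
\]
This construction commutes with gauge transformations, because $\varphi$ is even.

Fix $z$ and choose the gauge in which $\Pi_s=0$. On the ball of radius $3L\varrho$ about $\bn(s)$ we then have $|\nabla\bar v|\le C_L\varrho$ and, by \eqref{eq:D2u}, $|\nabla\bar u|\le C_L\varrho^2$. Hence $|\bar v|\le C_L\varrho^2$ and $|\bar u|\le C_L\varrho^3$ there. Differentiating the kernel, we obtain at $z$
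\begin{equation}\label{eq:sharp}
|\nabla^kv^\sharp|\le C_{L,k}\varrho^{2-k},\qquad|\nabla^ku^\sharp|\le C_{L,k}\varrho^{3-k},\qquad|\nabla^kS[w^\sharp]|\le C_{L,k}\varrho^{2-k}.
\end{equation}

The derivative of the argument of $\bar w$ in the direction $\bt=\bt(s)$ is $\bt+O(L\varrho)$. Write $\langle\cdot\rangle$ and $\Var$ for mean and variance with respect to $\varphi$. Then
\[
\bt\cdot S[w^\sharp]\bt=\langle\bt\cdot S[\bar w]\bt\rangle+\Var(\partial_{\bt}\bar v)+O_L(\varrho^3).
\]
For $\varrho$ small in terms of $L$, the sampled points lie within $3\varrho$ of $\partial B$. So, by \eqref{eq:bar}, the first term is $O(\varrho^2)$ and $\partial_{\bt}\bar v=\bt\cdot p(s+L\varrho\xi_1)+O(\varrho)$, with constants independent of $L$. On a subinterval of $[-\frac12,\frac12]$ of length $\frac12$, the function $\xi_1\mapsto\bt\cdot p(s+L\varrho\xi_1)$ is monotone with slope of modulus at least $cL\varrho$. Hence $\Var(\partial_{\bt}\bar v)\ge(cL^2-C)\varrho^2$. We fix $L$ so that $\bt\cdot S[w^\sharp]\bt\ge3\varrho^2$ for small $\varrho$.

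Now put $w^c=w^\sharp+(L'\varrho^3\bn,0)$. Then
\[
S[w^c]=S[w^\sharp]+6L'\varrho^2\,\bn\otimes\bn-\frac{2L'\varrho^3}{1-\varrho}\,\bt\otimes\bt .
\]
Choosing first $L'$ large and then $\varrho_0$ small, we get $S[w^c]\ge\varrho^2\Id$ for $0<\varrho<\varrho_0$. By \eqref{eq:sharp}, $w^c$ obeys bounds of the form \eqref{eq:sub} in this collar and agrees with $w$ to first order on $\partial B$.

\step{The interior.} Let $\varrho_1<\varrho_0/8$ and consider two points $z,z'$ of the annulus $\{\varrho_1\le\varrho\le4\varrho_1\}$. If $|z-z'|\le\varrho_0/2$, the segment between them lies in $\{\varrho_1\le\varrho<\varrho_0\}$. So $w^c$ satisfies $\Delta(z,z')\ge\varrho_1^2|z-z'|^2$. Otherwise Lemma~\ref{lem:slack} and compactness give $\Delta(z,z')\ge c(\varrho_0)-C(\varrho_1+\eta_0)$. We fix $\varrho_1$ and $\eta_0$ so that this is at least $\frac12c(\varrho_0)$.

By Lemma~\ref{lem:ext}, $w^c$ extends from the annulus to a Lipschitz map on $\R^2$ with $S\ge c\Id$. Mollification at a small fixed scale preserves this inequality. It also gives a map that is as close to $w^c$ as we wish in $C^1(\{2\varrho_1\le\varrho\le3\varrho_1\})$. We join the two maps there with a cut-off function.
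\end{proof}

\section{The upper bounds}

The following proposition is one step of the construction.

\begin{proposition}\label{prop:step}
There is a universal sequence $M_*$ with the following property. For all $M$ and $\eta\in(0,1)$ there are $C_1=C_1(M)$ and $C_2=C_2(M,\eta)\ge4$ such that every $M$-subsolution $w$ on $U$ admits a continuous map $\tilde w$ on $U$, a locally finite set $Z\subset U$, and a locally finite family of disjoint solid ellipses $E_i\subset U$, for which:
\begin{itemize}
\item[(a)] $\tilde w\in C^{1,1}_{\rm loc}(U\setminus Z)$, and $\tilde w$ is exact outside $\bigcup E_i$. On $E_i$ it is a $(T_i,\tau_i)$-copy of an $M_*$-subsolution on $B$, with $|T_i|\le1$.
\item[(b)] $|\tilde w-w|\le\eta d^2$, \ $|\nabla\tilde w-\nabla w|\le C_1d$ \ and \ $|\nabla^2\tilde w|\le C_2\,d/\dist(\cdot,Z)$.
\item[(c)] The discs of radius $d(a)/C_2$ about the points $a\in Z$ are disjoint and miss the $E_i$.
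\item[(d)] The weights satisfy $\sum W_i^{3/4}\le\eta$, where the sum extends over the $E_i$ that meet any given disc of radius $1$.
\end{itemize}
\end{proposition}

\begin{proof}
Throughout, $C_0$ denotes universal constants and $\eps_0$ a small universal number.

\step{Making the slack conformal.} Put $\sigma=1/(2M_0)$. The matrices $d^{-2}S-\sigma\Id$ range in a compact set of positive definite matrices. By Nash's decomposition \cite{Na}, every matrix in such a set is a sum $\sum_jc_j^2\xi_j\otimes\xi_j$, with finitely many fixed unit vectors $\xi_j$ and coefficients $c_j$ depending smoothly on the matrix. Thus
\[
S-\sigma d^2\Id=\sum_ja_j^2\,\xi_j\otimes\xi_j,\qquad|\nabla^ka_j|\le C_kd^{1-k}.
\]
We multiply by a dyadic partition of unity $\sum\chi_i^2=1$ and separate even and odd $i$. In this way we may assume that each $a_j$ is supported in a union of disjoint shells $\{2^{-i-1}<d<2^{-i+1}\}$.

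For $j=1,2,\dots$ in turn, we replace the current map $(u,v)$ on these shells by
\[
\Big(u-\zeta\nabla v-\frac{a_j^2}{4\Lambda}\sin(2\Lambda\xi_j\cdot z)\,\xi_j,\ v+\zeta\Big),\qquad
\zeta=\frac{\sqrt2\,a_j}\Lambda\sin(\Lambda\xi_j\cdot z),\quad\Lambda=2^iL_j .
\]
This changes the map by $O(d^2/L_j)$. It changes the slack by $-a_j^2\xi_j\otimes\xi_j+O(d^2/L_j)$. For large $L_j$ it changes the gradient by at most $C(M)d$. The upper bounds in \eqref{eq:sub} persist with larger constants. Choosing $L_1\ll L_2\ll\dots$, we obtain a map $w'$ with
\[
|w'-w|\le\tfrac12\eta d^2,\qquad|\nabla w'-\nabla w|\le C(M)d,\qquad|S[w']-\sigma d^2\Id|\le\eps_0\sigma d^2 .
\]

Let $n$ be large and put $\rho=d/n$, $\tau=\sqrt\sigma\,d\rho$. The \emph{standard chart} at $z_0$ has parameters $(\rho(z_0)\Id,\tau(z_0))$. We gauge it so that $\hat w'$ and $\nabla\hat v'$ vanish at the origin and $\nabla\hat u'$ is symmetric there. In this chart $\nabla^2\hat v'$ and $\nabla\hat S$ are $O(1/n)$. By \eqref{eq:D2u} we can therefore fix $n$ such that, in every standard chart,
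\begin{equation}\label{eq:model}
\|\hat w'-(-z/2,0)\|_{C^1(B_{20})}\le C_0\eps_0 .
\end{equation}
The map $\tilde w$ constructed below is bounded by $C_0$ in $W^{1,\infty}$ near the origin of every standard chart. This gives $|\tilde w-w'|\le C(M)d^2/n$ and $|\nabla\tilde w-\nabla w'|\le C(M)d$. So the first two estimates in (b) hold if $n$ is large enough.

\step{A folded surface.} Take the sites of Lemma~\ref{lem:net}. For each Voronoi edge $[O_1,O_2]$, with adjacent sites $A_\pm$, we will choose a point $P$ in its interior. The triangles $A_\pm O_iP$ then triangulate $U$.

We first treat the model $(-z/2,0)$. We keep its values at the sites. At a Voronoi vertex $O$ we take the value $(-O/2,|O-A|)$, where $A$ is any of the three nearest sites. Then $\Delta(O,A)=0$.

After a similarity we may assume that $A_\pm=(0,\pm1)$ and $O_i=(\sinh\phi_i,0)$, with $\phi_1<\phi_2$ and $|\phi_1|\le\phi_2$. Put $k_1=\tanh(\phi_1/2)$ and $k_2=\coth(\phi_2/2)$. On the $x$-axis consider the two affine maps
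\[
x\mapsto\big(-\tfrac12(k_1^2x+2k_1),\,0,\,k_1x+1\big),\qquad
x\mapsto\big(-\tfrac12(k_2^2x-2k_2),\,0,\,k_2x-1\big).
\]
For each of them, $\Delta$ vanishes between any two points of the axis, and between any point of the axis and $A_\pm$. The $i$-th map takes the prescribed value at $O_i$. The two maps agree at $P=(2/(k_2-k_1),0)$. Since $k_1k_2<1$, and $\sinh\phi=2/(\coth\frac\phi2-\tanh\frac\phi2)$ for $\phi\ne0$, this point lies strictly between $O_1$ and $O_2$. We assign the common value to $P$. The piecewise affine interpolant is then exact.

We claim that $\nabla v$ jumps across every edge. It equals $(k_1,\mp1)$ on $A_\pm O_1P$ and $(k_2,\pm1)$ on $A_\pm O_2P$, which settles the edges at $P$.

Suppose that $\nabla v=p$ on both sides of an edge $[A,O]$. Let $\nu,\nu'$ be the outer normals of the two sides of the cell of $A$ that meet at $O$, and let $e=(O-A)/|O-A|$. For suitable signs, the unit vectors $\pm\nu$, $\pm\nu'$ and $e$ lie on the line $\{\xi:p\cdot\xi=1\}$. The first two are distinct, so $e$ coincides with one of them, say $e=\nu$. In the coordinates above this means $O=O_1$ and $k_1=0$, so $p=\nu$. The line is then tangent to the unit circle, which is a contradiction.

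By Lemma~\ref{lem:net}, the local configurations range in a compact set. Hence, in standard charts, the triangles are uniformly nondegenerate and the jumps of $\nabla v$ lie between $1/C_0$ and $C_0$.

\step{Slackening the creases.} Let $0\le\eps\le\eps_0$. We now use the values of $w'$ at the sites. We perturb the remaining data so that on every edge
\begin{equation}\label{eq:edges}
\Delta=\eps\tau^2,
\end{equation}
where $\tau$ is evaluated at a fixed point of the unperturbed edge.

At a Voronoi vertex $O$ there are three equations for the value at $O$. In the model their gradients are $-2(O-A,|O-A|)$, and these three vectors are linearly independent.

At $P$ there are then four equations for the position and the value of $P$. Regard $\Delta$ as a nondegenerate quadratic form on $\R^5$. Consider the four vectors that join $(P,w(P))$ to its neighbors. In the model, the only nonzero entries of their Gram matrix are the two symmetric pairs $-\frac12\Delta(A_+,A_-)$ and $-\frac12\Delta(O_1,O_2)$. Both numbers are nonzero, so these four equations are independent as well.

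By \eqref{eq:model}, compactness and the implicit function theorem, \eqref{eq:edges} has a solution that is $C_0\eps_0$-close to the model. We solve for each vertex in one standard chart. The result is also $C_0\eps_0$-close to the model in the neighboring charts, because the transitions are $C_0\eps_0$-close to symmetries of the model.

For small $\eps_0$ we obtain a triangulation of $U$ and a piecewise affine map $w^\eps$, with the same nondegeneracy as before. Let $Z$ be the set of vertices. Note that $w^0$ is exact.

\step{Parameters.} Let $\gamma>0$ be a small universal number, and let $N$ be a large even integer. Put
\[
t=N^{-4},\qquad l=tN^{-1/2},\qquad\eps=\gamma^2tN^{-7/2}.
\]
Below, $o(1)$ refers to $N\to\infty$ and is uniform over the triangulation. Observe that $t^2=o(\eps)$.

Orient each edge $e=[z_1,z_2]$, and let $z_3,z_4$ be the other vertices of the two adjacent triangles. In the \emph{chart of $e$} we require
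\[
z_1=(-1,0),\qquad z_2=(2,0),\qquad z_4=(0,-1),\qquad v^\eps=\max\{y,0\}\ \text{ on both triangles}.
\]
It differs from a standard chart by a transformation with universal bounds. We write $\Delta(z_1,z_2)=3m$ in this chart, so that $\eps/C_0\le m\le C_0\eps$.

We also fix a profile $g$. Take intervals $I_j=[s_j,s_j+\frac1N]$, $1\le j\le3N$, separated by gaps of length $\frac2N$. Let $g''=1$ on the first $2N$ intervals, $g''=-1$ on the remaining ones, and $g''=0$ elsewhere. Thus $g'$ rises from $0$ to $2$ and then falls to $1$. The integral $\int g'(g'-1)$ equals $\frac92+o(1)$. We lengthen the gap on which $g'=\frac12$ until this integral vanishes. Then we translate so that $g(s)=s$ for large $s$. Now $g$ has excess $0$, and all $I_j$ lie in $[-C_0,C_0]$.

The profile
\begin{equation}\label{eq:profile}
g+\kappa N^{-2}\,b\big(N(\cdot-s_{3N})\big)
\end{equation}
differs from $g$ only on $I_{3N}$ and has excess $N^{-3}\big(2\kappa\int b+\kappa^2\int b'^2\big)$. So every excess of size $O(\eps/t)=O(N^{-7/2})$ is attained with $\kappa=o(1)$.

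\step{Pleats in a triangle.} Fix a triangle, and a gauge in which $v^\eps=0$ on it. For each side $e$ we mark a point in the chart of $e$. It is $(0,0)$ if the triangle is the lower one, and $(0,ts_{3N})$ if it is the upper one. We draw the ray from the opposite vertex through the marked point.

Let $u_e$ vanish on the side of this ray that contains $z_1$. On the other side, let $u_e$ be the infinitesimal rotation about the opposite vertex whose first component, in the chart of $e$, equals $-m/2$ on $e$. For the map $(u_e,0)$ we have $\Delta(z_1,z_2)=3m$, and $\Delta=0$ on the other two sides. So the sum of the three maps $(u_e,0)$ has the same $\Delta$ as $w^\eps$ on all three sides. After adding an infinitesimal rigid motion, it agrees with $w^\eps$ at the three vertices.

Since $m>0$, formula \eqref{eq:end} with $\alpha=0$ lets us replace the jump of $u_e$ by a pleat with apex at the opposite vertex. We give the pleat horizontal width $l$ at the marked point. Its profile is then $ab$, where
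\begin{equation}\label{eq:a}
a^2\int b'^2=(1+o(1))\,m/l .
\end{equation}
We choose the sign of $a$ so that the bump is positive in the original coordinates.

The sum of the three resulting maps is exact except where two pleats overlap. Up to $o(1)$, each ray divides its side in the ratio $1:2$. By Ceva's theorem the three rays are not concurrent. Hence there are three overlaps, at distance at least $1/C_0$ from each other and from the sides.

Near an overlap we take the two rays as axes and rescale both widths to $1$. With a suitable amplitude of order $tN^{-2}$, we obtain a crossing that is $o(1)$-close to a model of type (II), with parameter in $[1/C_0,C_0]$. Relative to a standard chart, its weight is at most $C_0t^2N^{-4}/l^2=C_0N^{-3}$.

\step{Unfolding a crease.} In the chart of $e$, the previous step leaves four planes next to $e$. We call them $\Pi_1^\pm$ on the left and $\Pi_2^\pm$ on the right, where the sign indicates above or below. In the gauge $\Pi_1^-=0$ we have
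\[
\Pi_2^-=\big(\tfrac m2(z-z_4)^\perp,\,0\big).
\]
The planes $\Pi_i^+$ and $\Pi_i^-$ agree at $z_i$, and each is $O(\eps)$-close to the corresponding affine piece of $w^\eps$. Therefore
\[
\Pi_i^+-\Pi_i^-=\big((0,-y/2)+\varpi_i(z-z_i)^\perp,\ y\big),\qquad|\varpi_i|\le C_0\eps .
\]

Let $\beta_1=t(1+x)$ and $\beta_2=t(1-x/2)$. We add to $\Pi_i^-$ the band with width $\beta_i$ and profile \eqref{eq:profile}, with excess $-2\varpi_1/t$ for $i=1$ and $4\varpi_2/t$ for $i=2$. By \eqref{eq:end}, this gives a cone with apex $z_i$ that joins $\Pi_i^-$ to $\Pi_i^+$. We use the first cone for $x<0$ and the second for $x>0$. Their opening angles are $O(t)$, so they miss the bands that belong to other edges.

It remains to join the two cones. On the gap between $I_j$ and $I_{j+1}$, both cones are planes. By \eqref{eq:band}, these planes have the same $v$ and the same $u_2$ on the line $x=0$. Across this line $\partial_xv$ jumps by some $\alpha_j=O(t)$, and $u_1$ jumps by $-m_j(y)/2$, where
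\[
m_j(y)=m(1+y)+\tfrac32t^2\,(sG-g^2)\big|_{s=y/t}.
\]
On the gap this is an affine function. Since $t^2=o(\eps)$, its affine extension equals $(1+o(1))m$ for $|y|\le C_0t$.

We now gauge the left plane to zero. This does not change the jumps just computed, since $v$ is continuous across $x=0$. By \eqref{eq:end}, with $x$ and $y$ exchanged, the two planes are joined by any band of width $l\,m_j(y)/m$ whose profile has final slope $\alpha_j$ and excess $m/l$. We take the profile that equals $\alpha_j(2s^2-s^3)+a_jb(s)$ on $[0,1]$. Since $\alpha_j^2=o(m/l)$, the quadratic equation for the excess has a solution $a_j=(1+o(1))a$, with $a$ as in \eqref{eq:a}. Below $I_1$ and above $I_{3N}$, the planes are already joined by the pleats of the two triangles.

We are left with one crossing for each $I_j$. We write it in the chart
\[
\hat x=x/l,\qquad\hat y=N(y/t-s_j),\qquad\text{with amplitude }\pm tN^{-2},
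\]
where the sign is that of $g''$ on $I_j$ and the lower left plane is gauged to zero. In this chart:
\begin{itemize}
\item The rulings of the two cones have slope $O(lN)=o(1)$. Their profiles converge to $\hat y^2/2$ in $W^{2,\infty}(0,1)$.
\item The rulings of the other two bands deviate from the vertical by $o(1)$. For the oblique pleat of the upper triangle the deviation is $O(t/(Nl))=O(N^{-1/2})$.
\item The profiles of these two bands are $\gamma'b+o(1)$, where $|\gamma'|=l|a|N^2/t\in[\gamma/C_0,C_0\gamma]$.
\end{itemize}
Since $v$ determines $u$, the crossing is $o(1)$-close to a model of type (I), provided $C_0\gamma\le\gamma_0$. This fixes $\gamma$. Relative to the chart of $e$, the weight of the crossing is
\[
(tN^{-2})^2\,(t/N)^{-4}\;l\,t/N=N^{-3/2}.
\]

\step{Filling in and counting.} All crossings are $o(1)$-close to a universal compact family of models. For large $N$ we fill them by Lemma~\ref{lem:fill}. This defines $M_*$, the ellipses $E_i$ and the map $\tilde w$.

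Near a vertex, $\tilde w$ consists of planes and cones that take the value of $w^\eps$ at that vertex. So in a standard chart, $\tilde w$ is bounded by $C_0$ in $W^{1,\infty}$ and $|\nabla^2\tilde w|\le C(N)/\dist(\cdot,Z)$. The ellipses stay at distance at least $1/C_0$ from $Z$. This proves (a), (b) and (c).

A standard chart has weight $\sigma d^2$. If $U=B$, the shell $\{d\simeq2^{-i}\}$ meets $O(n^22^i)$ triangles. Hence, for either choice of $U$, the sum in (d) is at most
\[
C_0n^2\sum_{i\ge0}2^i\,2^{-3i/2}\,\big(N\cdot N^{-9/8}+N^{-9/4}\big)\le C_0n^2N^{-1/8}.
\]
This is less than $\eta$ for large $N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The lower bounds are Propositions~\ref{prop:strong} and~\ref{prop:weak}. For the upper bounds we mollify $r_0$, changing it by at most $\delta/8$. The result is the Cayley transform of an $M$-subsolution $w_0$ on $\R^2$, for some $M$.

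\step{Iteration.} Let $w_1$ be the map obtained from $w_0$ by Proposition~\ref{prop:step}, with a small $\eta$. We call its ellipses the first generation. On each ellipse of generation $k$, the map $w_k$ is a copy of an $M_*$-subsolution. We apply the proposition to this subsolution, with $\frac12$ in place of $\eta$, and copy the result back. This defines $w_{k+1}$ and the ellipses of generation $k+1$.

By (d), every weight of generation $k$ satisfies $W^{3/4}\le2^{1-k}\eta$. On bounded sets we also have
\begin{equation}\label{eq:weights}
\sum_{\text{generation }k}W^{3/4}\le C\,2^{-k}.
\end{equation}

We first use (b) and \eqref{eq:copy} for the component $v$. This bounds $\nabla v_k$, and hence all gauge slopes, independently of $k$ and $\eta$. It follows that $\|w_{k+1}-w_k\|_{W^{1,\infty}}\le C(2^{-k}\eta)^{2/3}$ for $k\ge1$.

By (b) and (c), the increment on each ellipse $E$ belongs to $W^{2,1}_0(E)$. The $L^1$ norm of its second derivative is at most $C(W|E|)^{1/2}$. By \eqref{eq:weights} and the Cauchy-Schwarz inequality, $w_k$ converges in $W^{2,1}_{\rm loc}$ to a Lipschitz map $w$. The limit is exact, because $S[w_k]$ vanishes outside the ellipses of generation $k$ and is at most $CW$ on each of them. For small $\eta$, its Cayley transform $r^*$ is an isometric immersion with $|r^*-r_0|\le\delta/4$.

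\step{Cutting out the tips.} Let $h\in(0,\frac12)$. Consider an ellipse of weight $W$ and the corresponding map $\tilde w$ on $B$. About each $a\in Z$ we remove the disc of radius $hWd(a)^2/C_2$. By (c), $\sum_{a\in Z}d(a)^{3/2}\le C$. So the removed discs have total perimeter at most $ChW$. By (b), the integral of $|\nabla^2\tilde w|^2$ over the rest of $B$ is at most
\[
C+C\sum_{a\in Z}d(a)^2\log\frac1{hWd(a)}\le C\log\frac1{hW}.
\]

We do this in all ellipses, and also for $w_1$, where we put $W=1$. Copying back, we obtain holes $H_j$, which are disjoint by (c). On a fixed bounded set, \eqref{eq:copy} and \eqref{eq:weights} give
\[
\sum_j\cH^1(\partial H_j)\le Ch,\qquad
\int_{(\bigcup H_j)^c}|\nabla^2w_k|^2\dd z\le C\sum W\log\frac1{hW}\le C\log\frac1h ,
\]
uniformly in $k$. By Fatou's lemma the second bound holds for $w$ as well.

The sets $X(H_j)$ that meet $\omega$ have total perimeter at most $Ch$. On each of them we replace $r^*$ by an affine isometry that agrees with $r^*$ at one of its points. The resulting map $r$ belongs to $SBV^{2,2}_{\rm iso}(\omega)$. For small $h$ it satisfies
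\begin{equation}\label{eq:example}
\|r-r_0\|_{L^\infty}\le\delta/2,\qquad\cS(r,\emptyset)\le Ch,\qquad\cB(r,\emptyset)\le C\log(1/h).
\end{equation}
Taking $h=\ell/C$ proves the upper bound in (i).

\step{Regular configurations.} Let $w^0$ be the exact piecewise affine map obtained from $w_0$ in the proof of Proposition~\ref{prop:step}. Its Cayley transform is a piecewise affine isometry within $\delta/4$ of $r_0$. It has finitely many creases near $\overline\omega$.

The two planes at a crease are joined by a cylindrical band of constant width $h$, with a fixed profile of excess $0$. This band is defined on all of $\R^2$. Its Cayley transform is an isometry that joins the two corresponding affine pieces within a strip of width $Ch$, with second derivative at most $C/h$.

We insert these strips along all creases. They overlap only within distance $Ch$ of the vertices. We cut out discs of this radius, adjusted so that their boundaries meet $\partial\omega$ in $\cH^1$-null sets. On each disc we use a nearby affine isometry, translated generically so that the map jumps along the entire circle. The resulting configuration lies in $\cA$ and satisfies (R1) and (R2). It has $\cS\le Ch$ and $\cB\le C/h$. This proves the upper bound in (ii).
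\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
(i) Configurations with $\cS>\ell_0$ have energy at least $K\ell_0$. For the others we apply Theorem~\ref{thm:main} and optimize $\log(1/\ell)+K\ell$ and $1/\ell+K\ell$ over $\ell$.

(ii) Existence follows from the compactness and lower semicontinuity theorems in $SBV$ \cite[Theorems~4.7, 4.8 and~5.22]{AFP}, applied to $(r,\nabla r)$. A minimizer has $\cB+K\cS\le C\log K$, which gives the first estimate. The second follows from the last statement of Proposition~\ref{prop:strong}.

(iii) Take $r$ as in \eqref{eq:example}. Suppose that regular configurations $(r_k,D_k)$ converge to $(r,\emptyset)$ and that $\lim\cE_K(r_k,D_k)\le\cE_K(r,\emptyset)$. We apply \cite[Theorems~4.8 and~4.36]{AFP} to $\chi_{\omega\setminus D_k}\nabla r_k$ and $\chi_{\omega\setminus D_k}r_k$. It follows that $\chi_{\omega\setminus D_k}\nabla r_k\to\nabla r$ strongly and $\chi_{\omega\setminus D_k}\nabla^2r_k\rightharpoonup\nabla^2r$ weakly in $L^2$. Hence $\liminf\cB(r_k,D_k)\ge\cB(r,\emptyset)$.

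For large $k$ we therefore have $\cS(r_k,D_k)\le2Ch$ and $\cB(r_k,D_k)\le2C(\log(1/h)+Kh)$. Moreover $|\{|r_k-r_0|>\delta\}|\to0$. If $h$ was chosen small enough, this contradicts Proposition~\ref{prop:strong}.
\end{proof}

\appendix

\section{Auxiliary results}

\begin{lemma}\label{lem:ext}
Let $w$ be $L$-Lipschitz on a subset of $\R^2$, with $\Delta(z,z')\ge c|z-z'|^2$ for some $c>0$. Then $w$ has an $L'$-Lipschitz extension to $\R^2$ with $S\ge c'\Id$, where $L'$ and $c'>0$ depend only on $L$ and $c$.
\end{lemma}

\begin{proof}
We have $|z-z'|\le|X(z)-X(z')|\le(1+L)|z-z'|$. By \eqref{eq:cayley}, the Lipschitz constant of $Y\circ X^{-1}$ is at most $(1-c(1+L)^{-2})^{1/2}<1$. We extend this map to $\R^2$ by Kirszbraun's theorem and invert the Cayley transform.
\end{proof}

The next lemma uses a perturbation argument that is familiar from mesh generation, cf.\ \cite{BDG}.

\begin{lemma}\label{lem:net}
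Let $U$ and $d$ be as in Section~\ref{sec:cross}, and let $\rho=d/n$ with $n$ large. There is a locally finite set of sites in $U$ with the following properties, where $c>0$ is universal. The distance from a site $A$ to any other site is at least $\rho(A)/2$. The Voronoi cell of $A$ is a convex polygon contained in $B_{2\rho(A)}(A)$, and its sides have length at least $c\rho(A)$. Exactly three cells meet at each Voronoi vertex.
\end{lemma}

\begin{proof}
Take a maximal set $\{a_i\}\subset U$ with $|a_i-a_j|\ge\min\{\rho(a_i),\rho(a_j)\}$ for $i\neq j$. We choose the sites $A_i\in B_{\rho(a_i)/10}(a_i)$ one after another. We require $A_i$ to have distance at least $\kappa\rho(a_i)$ from every circle or line through three earlier sites in $B_{10\rho(a_i)}(a_i)$. The number of these curves is universally bounded, and each excludes a part of the disc of area at most $C\kappa\rho(a_i)^2$. So the choice is possible for a universal $\kappa>0$.

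Since $\rho$ has Lipschitz constant at most $2/n$, the separation and the size of the cells follow. By construction, no four sites have the same distance from a Voronoi vertex at which their cells meet.

Let $[O,O']$ be a Voronoi edge. The four sites whose cells contain $O$ or $O'$ lie within $2|O-O'|$ of a circle about $O$ whose radius is comparable to $\rho$. These sites are separated. So, if $|O-O'|$ is small compared with $\rho$, each of them lies within $C|O-O'|$ of the circle through the other three. Applying this to the site that was chosen last gives $|O-O'|\ge c\rho$.
\end{proof}

\end{document}
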